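# A short proof that posets with planar cover graphs are dim-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of a poset is at least the order of any standard example that it contains. Blake, Hodor, Micek, Seweryn, and Trotter proved a converse for posets with planar cover graphs: if $s$ is the largest such order, then the dimension is $\mathcal O(s^8)$. We give a short, self-contained proof of their theorem, with the bound improved to $\mathcal O(s^5)$. The main new tool is a layering of a depth-first search tree.

## 1. Introduction

All posets here are finite. The *dimension* $\dim(P)$ of a poset $P$, introduced by Dushnik and Miller [5], is the smallest $d\ge1$ for which $P$ embeds in $\mathbb R^d$ ordered coordinatewise. The basic obstruction to small dimension is the *standard example* $S_n$ of order $n\ge 2$. It consists of two antichains $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, with $a_i<b_j$ exactly when $i\ne j$, and its dimension is $n$.

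Write $\operatorname{se}(P)$ for the largest $n$ such that $P$ has a subposet isomorphic to $S_n$, with $\operatorname{se}(P)=1$ if there is none. Then $\operatorname{se}(P)\le\dim(P)$, just as the clique number of a graph is at most its chromatic number. A class of posets is *dim-bounded* if, within the class, $\dim$ is also bounded from above by a function of $\operatorname{se}$.

The *cover graph* of $P$ joins $x$ and $y$ when $x<y$ and no element lies strictly between them. Trotter [10] showed that posets with planar cover graphs have unbounded dimension, and Kelly [7] showed the same for posets with planar diagrams. Both constructions contain large standard examples. Whether this is unavoidable stayed open for about forty years, until Blake, Hodor, Micek, Seweryn, and Trotter [2] proved that
$$\dim(P)\le 64s^6(s+3)^2+12,\qquad s=\operatorname{se}(P),$$
whenever $P$ has a planar cover graph. Their proof is long and rests on a detailed study of regions in the drawing. We give a much shorter proof of a stronger inequality.

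**Theorem 1.** *Let $P$ be a poset with a planar cover graph and let $s=\operatorname{se}(P)$. Then*
$$\dim(P)\le 16s\,(s^2+2s+4)^2+12.$$

Since $s^2+2s+4\le 2s^2(s+3)$, this bound is at most $64s^5(s+3)^2+12$. So Theorem 1 implies the theorem of [2] for every $s\ge1$.

Linear bounds are known under additional hypotheses. Blake, Micek, and Trotter [4] obtained one for planar cover graphs of posets with a unique minimal element, and the authors of [2] obtained $96s+672$ for planar diagrams [3]. Earlier, Kozik, Micek, and Trotter [8] found large standard examples in what they call the doubly exposed case. By different methods, Joret, Micek, Pilipczuk, and Walczak [6] proved dim-boundedness for cover graphs of bounded treewidth.

As in [2], the proof gives a statement about arbitrary sets of incomparable pairs (Theorem 24), which extends the bound to all subposets of posets with planar cover graphs (Corollary 25).

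## 2. Outline of the proof

We have to color the incomparable pairs $(a,b)$ so that no strict alternating cycle is monochromatic. This is done in three steps. The only result on posets that we quote is the classical Proposition 2.

The first step is the unfolding of Streib and Trotter [9]. At the cost of a factor $2$, it provides a root $r$ on the outer face that lies below every $b$.

The second step costs another factor $2$. It ensures that the elements $b$ of any strict alternating cycle have a well-defined left-to-right order. This reduction comes from [2], together with its risky pairs, addresses, and parity argument, and it builds on the shadows of [4]. What is new is its proof. We define a shadow as the complement of an outer face, and we read the properties we need off a depth-first search.

In the third step we define an oriented graph on the pairs such that every strict alternating cycle contains both ends of an edge. Auxiliary graphs of this kind, colored by means of longest paths, appear in [2, 4, 8]. Our single kind of edge replaces the cycle edges and shifted edges of the six graphs in [2]. We sort the edges into *neutral*, *left*, and *right* ones. A path of neutral edges gives a standard example at once, and right edges are mirror images of left edges.

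Left edges play roughly the role of the In-Out edges, which are the hardest part of [2]. We handle them with two new devices.

- *Ports.* The edges through which an element $a$ enters the upset of $r$ are ordered linearly by a walk around the search tree. Along a left edge, the ports of one pair are nested between two ports of the next. This one order replaces the regions of [2].
- *Levels.* We layer the search tree so that a left edge changes the level by at most one, while a path of left edges within a level has $\mathcal O(s^2)$ vertices. This replaces the weighted longest paths counted modulo $\mathcal O(s^2)$ in [2].

The two halves of our bound on such paths (Lemma 23 and Section 7.3) are counterparts of the "going out" and "going in" claims of [2].

## 3. Preliminaries

In an acyclic digraph, we write $u\le v$, and say that $u$ *reaches* $v$, if there is a directed path from $u$ to $v$, possibly trivial. Let $U[v]=\{w:v\le w\}$ and $D[v]=\{w:w\le v\}$, and extend this notation to sets by taking unions. We identify a set of vertices with the subgraph that it induces.

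### 3.1. Dimension of posets

In a poset or an acyclic digraph, a sequence $(a_1,b_1),\dots,(a_k,b_k)$ with $k\ge2$ is a *strict alternating cycle* if $a_i\le b_j$ holds exactly when $j\equiv i+1 \pmod k$. Indices along a cycle are read modulo $k$. A set of pairs is *reversible* if it contains no strict alternating cycle. For a set $I$ of pairs, $\dim(I)$ is the least positive number of reversible sets that cover $I$. Let $\operatorname{Inc}(P)$ be the set of ordered pairs of incomparable elements of $P$.

**Proposition 2** (Trotter and Moore [11])**.** *A set $I\subseteq\operatorname{Inc}(P)$ is reversible if and only if some linear extension of $P$ has $b<a$ for all $(a,b)\in I$. Consequently, $\dim(P)=\dim(\operatorname{Inc}(P))$.*

Using the same colors on different parts gives the following.

**Observation 3.** *If $I$ is partitioned so that every strict alternating cycle in $I$ lies in one part, then $\dim(I)$ is the largest dimension of a part.*

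### 3.2. Topology and planarity

All drawings and curves are polygonal. For vertices $x,y$ of a tree $T$, let $T[x,y]$ be the path between them.

**Lemma 4.** *Let $T$ be a tree in the plane, with leaves $x_1,x_2,x_3,x_4$ met in this cyclic order by a walk around $T$. Let $X$ and $Y$ be connected finite unions of segments, with $x_1,x_3\in X$ and $x_2,x_4\in Y$. Then $X$ meets $Y$, or $X$ meets $T[x_2,x_4]$, or $Y$ meets $T[x_1,x_3]$.*

*Proof.* Suppose not. The two tree paths intersect in a subpath that avoids $X$ and $Y$. Contract it to a point $c$. Now $X\cup T[x_1,x_3]$ contains a simple closed curve passing through $c$ along $T[x_1,x_3]$, and $Y\cup T[x_2,x_4]$ contains one passing through $c$ along $T[x_2,x_4]$. These curves cross at $c$ and have no other common point, contrary to the Jordan curve theorem. ∎

### 3.3. Unfolding

Fix an integer $s\ge1$. An *instance* is a triple $(G,r,I)$ with the following properties.

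- **(I1)** $G$ is an acyclic digraph drawn in the plane without crossings. The *root* $r$ is a source on the outer face. It comes with an *anchor*, which is an arc in the outer face from $r$ to a point $o$.
- **(I2)** $I$ is a set of pairs $(a,b)$, where $a\neq r$ is a source of degree one, $b$ is a sink of degree one, $r<b$, and $a\not\le b$.
- **(I3)** Let $a_1,\dots,a_k$ be first coordinates and $b_1,\dots,b_k$ second coordinates of pairs in $I$. If $a_i\le b_j$ holds exactly when $i\neq j$, and no $a_i$ shares a neighbor with any $b_j$, then $k\le s$.

A standard example in a poset $P$ is *based on* $I\subseteq \operatorname{Inc}(P)$ if its minimal elements are first coordinates, and its maximal elements are second coordinates, of pairs in $I$.

**Lemma 5.** *Let $P$ have a planar cover graph, let $I\subseteq\operatorname{Inc}(P)$, and suppose that no standard example of order greater than $s$ is based on $I$. Then there is an instance $(G,r,I')$ with $\dim(I)\le2\dim(I')$.*

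*Proof.* Orient the cover graph upwards, and add a new source $z$ with an edge to one vertex of each component. For each $(x,y)\in I$, add new vertices $a,b$ and edges $a\to x$, $y\to b$, and replace $(x,y)$ by $(a,b)$. The digraph is planar, acyclic, and connected, and $\dim(I)$ is unchanged.

Property (I3) holds. Indeed, for $k\geq2$ the neighbors $x_i$ of $a_i$ and $y_j$ of $b_j$ satisfy $x_i\not\le y_i$, and $x_i<y_j$ for $i\ne j$. These relations force them to form a standard example of order $k$.

Let $X_0=\{z\}$. For $k\ge1$, let $X_k=U[X_{k-1}]$ if $k$ is odd and $X_k=D[X_{k-1}]$ if $k$ is even. These sets are connected and exhaust the digraph. Let $h(v)$ be the least $k$ with $v\in X_k$. If $u\le v$, then $|h(u)-h(v)|\le1$. Also, $h$ is even on sources and odd on sinks.

Split $I$ into the pairs with $h(a)>h(b)$ and those with $h(a)<h(b)$. Along a strict alternating cycle in the first set, we have $h(b_{i+1})\ge h(a_i)-1\ge h(b_i)$. Equality must hold throughout, so there is an odd $k$ with $h(b_i)=k$ and $h(a_i)=k+1$ for all $i$. In the same way, a cycle in the second set has $h(a_i)=k$ and $h(b_i)=k+1$ for all $i$, with $k\ge2$ even. By Observation 3, $\dim(I)\le2\dim(I')$, where $I'$ consists of the pairs with $\{h(a),h(b)\}=\{k,k+1\}$ for a single $k\ge1$.

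If $k$ is odd, then no edge enters $X_{k-1}$. Contract this set to a vertex $r$, discarding loops and parallel edges. The result is planar and acyclic, and reachability between the other vertices is unchanged. Moreover, $r$ is a source that reaches every second coordinate of $I'$. Drawing $r$ on the outer face gives the instance. If $k$ is even, first reverse all edges and all pairs, which preserves dimension and (I3), and then do the same. ∎

## 4. Topology of an instance

Fix an instance $(G,r,I)$ and let $B=U[r]$. A *terminal* is a sink of degree one in $B$.

### 4.1. Left and right searches

The *left search* is the depth-first search from $r$ that scans the out-edges of each vertex clockwise. It starts from the edge by which it entered the vertex, or from the anchor in the case of $r$. The *right search* scans counterclockwise. Since $G$ is acyclic, both searches have the following property.

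- **(D)** When the search has finished with an edge $uv$, it has visited all of $U[v]$.

For terminals $x,y$, write $x\prec_L y$ if the left search visits $x$ before $y$, and $x\prec_R y$ if the right search visits $x$ after $y$. Reflecting the plane exchanges these two linear orders and reverses them.

### 4.2. Shadows

For a terminal $b$, let $G_b$ be the subgraph induced by $B\cap D[b]$. The *shadow* $\operatorname{shad}(b)$ is the complement of the open unbounded face of $G_b$.

**Proposition 6.** *Let $b$ and $b'$ be terminals.*

1. *If $v\not\le b$, then $U[v]$ lies in one face of $G_b$. So it is either contained in $\operatorname{shad}(b)$ or disjoint from it.*
2. *A vertex of $B$ outside $\operatorname{shad}(b)$ reaches no vertex of $\operatorname{shad}(b)$.*
3. *If $b'\in\operatorname{shad}(b)$, then $\operatorname{shad}(b')\subseteq\operatorname{shad}(b)$.*

*Proof.* Item 1 holds because $U[v]$ is connected and disjoint from $G_b$. Item 2 is a special case of item 1. For item 3, all vertices of $G_{b'}$ lie in $\operatorname{shad}(b)$ by item 2. So do its edges, as $G_b$ is an induced subgraph. Thus the unbounded face of $G_b$ avoids $G_{b'}$, and so it lies in the unbounded face of $G_{b'}$. ∎

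Let $v_0v_1\cdots v_m$, with $v_0=v_m=r$, be the walk around the unbounded face of $G_b$ that starts and ends at the anchor and always takes the next edge of $G_b$ clockwise. The *corner at $v_i$* is the angle of this face between $v_{i-1}v_i$ and $v_iv_{i+1}$. At $v_0$ and $v_m$, the anchor replaces the missing edge. The next fact is familiar from planar $st$-graphs.

**Proposition 7.** *For some $k$, both $v_0v_1\cdots v_k$ and $v_mv_{m-1}\cdots v_k$ are directed paths.*

*Proof.* The walk starts along a forward edge and ends along a backward edge. So it suffices to show that there is no $i$ with $0<i<m$ for which both $v_{i-1}$ and $v_{i+1}$ are out-neighbors of $v_i$.

Suppose there is. Let $X=G_b\cap D[v_i]$ and $Y=G_b-X$. Both are connected, since $r$ reaches each vertex of $X$ within $X$, and each vertex of $Y$ reaches $b$ within $Y$. The corners at $v_0,v_{i-1},v_i,v_{i+1}$ occur in this order around one face and belong alternately to $X$ and $Y$. This contradicts Lemma 4, applied to a small star in that face whose leaves are joined to the four corners. ∎

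We call $t=v_k$ the *top* of the shadow $F=\operatorname{shad}(b)$. It is the greatest vertex on the boundary of $F$, so it depends only on $F$.

Let $G^F$ be the subgraph induced by $t$ and the vertices of $F$ outside $D[t]$. Give it the root $t$ and an anchor in the corner at $v_k$. After its first vertex, a directed path between vertices of $G^F$ avoids $D[t]$, and hence avoids the boundary of $F$. Therefore reachability in $G^F$ is the same as in $G$.

**Proposition 8.** *Let $F$ be a shadow with top $t$.*

1. *A terminal outside $F$ precedes all terminals of $F$ in $\prec_L$, or follows all of them in $\prec_R$.*
2. *Among the terminals of $F$, those in $U[t]$ come first in $\prec_L$ and last in $\prec_R$. On them, $\prec_L$ and $\prec_R$ coincide with the corresponding orders of $G^F$.*

*Proof.* Suppose that the left search has just entered $v_i$ along the path $v_0\cdots v_k$, and has visited no vertex of $F$ other than $v_0,\dots,v_i$. It first scans the out-edges in the corner at $v_i$. Their heads lie outside $F$, so by Proposition 6(2) it visits no vertex of $F$ while processing them. If $i<k$, it then moves on to $v_{i+1}$. If $i=k$, it then performs exactly the left search of $G^F$. The right search behaves symmetrically along $v_m\cdots v_k$. This proves item 2.

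A directed path from $r$ to a terminal $w\notin F$ leaves $F$ by an edge in the corner at some $v_i$. By (D), if $i\le k$, then the left search visits $w$ before any terminal of $F$. If $i\ge k$, then the right search does. This proves item 1. ∎

Applying item 1 to the shadow of whichever terminal comes first in $\prec_L$ gives the following.

**Corollary 9.** *If neither of two terminals lies in the shadow of the other, then $\prec_L$ and $\prec_R$ order them in the same way.*

### 4.3. Ports

A *port* is the midpoint of an edge that enters $B$ from outside. We treat ports as extra vertices subdividing these edges. The out-neighbor $\alpha^+\in B$ of a port $\alpha$ is its *head*. The *ports of* a vertex are the ports that it reaches. No edge leaves $B$, so a directed path from outside $B$ into $B$ passes through exactly one port. A directed path ending in a port avoids $B$ and all other ports.

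Let $T$ be the union of the tree of the left search, the anchor, and the segments $\alpha\alpha^+$ for all ports $\alpha$. Ancestors and descendants always refer to the left search tree, and each vertex counts as its own ancestor and descendant.

Terminals and ports are leaves of $T$, and we call them *items*. Walk around $T$ from $o$, always taking the next edge clockwise, and let $\prec$ be the order in which the items are met. On terminals, $\prec$ is $\prec_L$. For $v\in B$, let $J(v)$ consist of the terminals that are descendants of $v$ and the ports whose heads are descendants of $v$. This is an interval of $\prec$, and $v$ reaches every terminal in it. By (D),
$$\text{if $v\in B$ reaches a terminal $y$, then $y$ lies in $J(v)$ or precedes $J(v)$.}\tag{1}$$

The next proposition says that the sets of terminals reached by vertices form an $ABAB$-free hypergraph in the sense of [1].

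**Proposition 10.** *There are no terminals $x_1\prec x_2\prec x_3\prec x_4$ and vertices $u,v$ such that, of these four terminals, $u$ reaches exactly $x_1,x_3$ and $v$ reaches exactly $x_2,x_4$.*

*Proof.* Let $X$ be the union of directed paths from $u$ to $x_1$ and $x_3$, and let $Y$ be the union of directed paths from $v$ to $x_2$ and $x_4$. Every vertex of $Y\cup T[x_2,x_4]$ reaches $x_2$ or $x_4$, so it is not in $X$. Likewise $Y$ avoids $T[x_1,x_3]$. This contradicts Lemma 4. ∎

**Proposition 11.** *Let $\alpha,\beta,\gamma,\delta$ be distinct ports such that exactly one of $\beta,\delta$ lies between $\alpha$ and $\gamma$. If $u$ reaches $\alpha,\gamma$ and $v$ reaches $\beta,\delta$, then some vertex of $U[u]\cap U[v]$ reaches one of $\alpha,\gamma$ and also one of $\beta,\delta$.*

*Proof.* Directed paths from $u$ to $\alpha,\gamma$ avoid $T[\beta,\delta]\subseteq B\cup\{\beta,\delta\}$. Likewise, directed paths from $v$ to $\beta,\delta$ avoid $T[\alpha,\gamma]$. By Lemma 4, one of the first two paths meets one of the last two. ∎

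**Proposition 12.** *Let $\alpha$ be a port that reaches a terminal $y$.*

1. *If $w\prec y$ is a terminal and $\alpha\not\le w$, then $w\prec\alpha$.*
2. *If $w$ is an item with $y\prec w\prec\alpha$ and $w\notin\operatorname{shad}(y)$, then there is $v\in B$ with $\alpha\le v\le y$ and $w\in J(v)$.*

*Proof.* By (1), the interval $J(\alpha^+)$ contains an item after $w$. It contains $\alpha$ but not $w$, which gives item 1.

For item 2, let $X$ be a directed path from $\alpha$ to $y$. Both $X$ and $T[y,\alpha]$ lie in the union of $G_y$ and the pendant segment $\alpha\alpha^+$. Since $w\notin \operatorname{shad}(y)$, some curve $Y$ from $o$ to $w$ avoids this union. By Lemma 4 for the leaves $o,y,w,\alpha$, the path $X$ meets $T[o,w]$. Let $v$ be a common vertex. ∎

## 5. Reduction to a good instance

An instance is *good* if, in each of its strict alternating cycles, $b_i\notin\operatorname{shad}(b_j)$ whenever $i\ne j$.

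### 5.1. Risky pairs

A pair $(a,b)\in I$ is *risky* if $a$ reaches terminals $z,z'$ with $z\prec_L b$ and $b\prec_R z'$. It is *exposed* if $a\notin\operatorname{shad}(b)$. For a shadow $F$, let $I^F$ be the set of pairs $(a,b)\in I$ that are not exposed and have $\operatorname{shad}(b)=F$.

**Proposition 13.** *The pairs that are not risky can be covered by two reversible sets.*

*Proof.* A strict alternating cycle of pairs for which $z$ does not exist would have $b_i\prec_L b_{i+1}$ for all $i$, which is impossible. The argument for $z'$ is symmetric. ∎

**Proposition 14.** *Suppose that all pairs in $I$ are risky.*

1. *If a pair $(a_j,b_j)$ of a strict alternating cycle is exposed, then $b_i\notin\operatorname{shad}(b_j)$ for all $i\ne j$. In particular, the exposed pairs form a good instance.*
2. *For each shadow $F$ with top $t$, the triple $(G^F,t,I^F)$ is an instance in which all pairs are risky.*

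*Proof.* For item 1, suppose that $b_i\in F=\operatorname{shad}(b_j)$ with $i\ne j$. We have $a_{i-1}\le b_i$ and $a_{i-1}\not\le b_j$, so $U[a_{i-1}]\subseteq F$ by Proposition 6(1). As $(a_{i-1},b_{i-1})$ is risky, Proposition 8(1) gives $b_{i-1}\in F$. Repeating this backwards along the cycle, we arrive at $a_j\in F$, a contradiction.

For item 2, let $(a,b)\in I^F$, and let $z,z'$ show that it is risky. The set $U[a]$ lies in $F$ and avoids $D[t]$, so it lies in $G^F$. Since $t\le b$, Proposition 8(2) shows that $z,z'\in U[t]$ and that $z\prec_L b\prec_R z'$ holds in $G^F$. In particular, $t<b$. The neighbors of $a$ and $b$ belong to $G^F$, and reachability is unchanged, so (I2) and (I3) are inherited. ∎

### 5.2. Depth and address

Suppose that all pairs in $I$ are risky. We assign a *depth* and an *address* to each pair, by recursion on the number of vertices. An exposed pair has depth $0$, and its address is the empty sequence. A pair in $I^F$ has depth one more than its depth in $(G^F,t,I^F)$, and its address is $F$ followed by its address there. The recursion ends because $r\notin G^F$. By Proposition 14, the pairs with any one address form a good instance, with the same reachability as in $G$.

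**Lemma 15.** *If the depths of the pairs in a strict alternating cycle have the same parity, then these pairs have the same address.*

*Proof.* We use induction on the number of vertices. If all pairs of the cycle are exposed, we are done.

Suppose that none is exposed. Then $b_{i+1}\in U[a_i]\subseteq\operatorname{shad}(b_i)$, so $\operatorname{shad}(b_{i+1})\subseteq\operatorname{shad}(b_i)$ for all $i$, by Proposition 6. All these shadows are therefore equal to one set $F$, and induction applies to $(G^F,t,I^F)$.

Otherwise, some $(a_i,b_i)$ is not exposed while $(a_{i+1},b_{i+1})$ is. Let $F=\operatorname{shad}(b_i)$, with top $t$. By parity, $(a_i,b_i)$ has depth at least $2$, so it is not exposed in $G^F$ either. Thus $U[a_i]$, which contains $b_{i+1}$, lies in a bounded face of $U[t]\cap D[b_i]$. The root $r$ lies in the unbounded face of this subgraph. A directed path from $r$ to $b_{i+1}$ must therefore meet $U[t]$, and so $t\le b_{i+1}$.

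It follows that the boundary of $F$ lies in $G_{b_{i+1}}$. Hence $b_i\in F\subseteq\operatorname{shad}(b_{i+1})$, contrary to Proposition 14(1). ∎

**Corollary 16.** *For every instance $(G,r,I)$, there is a good instance $(G',r',I')$ with $\dim(I)\le2\dim(I')+2$.*

*Proof.* Remove the pairs that are not risky, using Proposition 13. Split the others by parity of depth, and apply Lemma 15 and Observation 3 to each half. ∎

## 6. Auxiliary oriented graphs: definitions and the coloring lemma

In this section and the next, $(G,r,I)$ is a good instance. We prove the following.

**Theorem 17.** $\dim(I)\le 4s\,(s^2+2s+4)^2+2$.

For terminals $x,y$, write $x\lhd y$ if both $x\prec_L y$ and $x\prec_R y$. Write $x\unlhd y$ to allow equality. This is a partial order.

Let $H$ be the oriented graph on $I$ with an edge from $(a,b)$ to $(a',b')$ whenever there is a *witness* $(x,y)$. This means that $x$ and $y$ are second coordinates of pairs in $I$ and

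- **(H1)** $b\unlhd x\lhd y\unlhd b'$;
- **(H2)** $a\le y$ and $a'\le x$, while $a\not\le x$ and $a'\not\le y$;
- **(H3)** $x\notin\operatorname{shad}(y)$ and $y\notin\operatorname{shad}(x)$.

By (H1), $H$ is acyclic.

**Lemma 18** (Coloring lemma)**.** *Every independent set of $H$ is reversible.*

*Proof.* Consider a strict alternating cycle $(a_1,b_1),\dots,(a_k,b_k)$ in $I$. By goodness and Corollary 9, $\lhd$ orders $b_1,\dots,b_k$ linearly, and we may assume that $b_1$ is least. Let $j\in\{2,\dots,k\}$ be largest with $b_2\unlhd b_j$. Then $b_1\unlhd b_{j+1}\lhd b_2\unlhd b_j$. So $(b_{j+1},b_2)$ witnesses an edge from $(a_1,b_1)$ to $(a_j,b_j)$: strictness gives (H2), and goodness gives (H3). ∎

A witness $(x,y)$ of an edge from $(a,b)$ to $(a',b')$ is

- *left* if some terminal $z$ satisfies $y\lhd z$, $a'\le z$, and $a\not\le z$;
- *right* if some terminal $z$ satisfies $z\lhd x$, $a\le z$, and $a'\not\le z$;
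- *neutral* if it is neither left nor right.

Let $I^\circ$ be the set of pairs that have both an incoming and an outgoing edge in $H$. Let $H_L$, $H_R$, $H_N$ be the graphs on $I^\circ$ formed by the edges that have a left, right, or neutral witness, respectively.

**Proposition 19.** *Every directed path in $H_N$ has at most $s$ vertices.*

**Proposition 20.** *Each of $H_L$ and $H_R$ has a proper coloring with $2(s^2+2s+4)$ colors.*

*Proof of Theorem 17, assuming these propositions.* Color each vertex of $H_N$ by the number of vertices in a longest directed path starting there. This coloring is proper and uses at most $s$ colors. Its product with the colorings of $H_L$ and $H_R$ is a proper coloring of $H[I^\circ]$. The pairs with no incoming edge form an independent set of $H$, and so do the pairs with no outgoing edge. Now apply Lemma 18. ∎

## 7. Auxiliary oriented graphs: the proofs

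**Lemma 21.** *If $(a,b)\in I^\circ$, then $a$ has a port before $b$ and a port after $b$.*

*Proof.* A witness $(x,y)$ of an incoming edge has $x\prec y\preceq b$, $a\le x$, $a\not\le y$, and $y\notin\operatorname{shad}(x)$. By Proposition 12(2), a port of $a$ that reaches $x$ precedes $y$. A witness $(x,y)$ of an outgoing edge has $b\preceq x\prec y$, $a\le y$, and $a\not\le x$. By Proposition 12(1), a port of $a$ that reaches $y$ follows $x$. ∎

Since such an $a$ has two ports, its neighbor in $G$ is outside $B$. The neighbor of a terminal is in $B$. So the condition on neighbors in (I3) holds automatically for first coordinates of pairs in $I^\circ$, and we will not mention it again.

### 7.1. Neutral edges

*Proof of Proposition 19.* Let $(a_1,b_1),\dots,(a_n,b_n)$ be a directed path with $n\ge2$, and let $(x_i,y_i)$ be a neutral witness of its $i$th edge. Then
$$x_1\lhd y_1\unlhd x_2\lhd y_2\unlhd\cdots\lhd y_{n-1}.$$
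For $i<j$, neutrality of $(x_i,y_i)$ shows that $a_{i+1}\le y_j$ implies $a_i\le y_j$. Neutrality of $(x_j,y_j)$ shows that $a_j\le x_i$ implies $a_{j+1}\le x_i$. Starting from (H2), we obtain
$$a_i\le y_j\ \text{ for } i\le j,\qquad a_j\le x_i\ \text{ for } i<j.$$

We now choose for each $i$ a terminal $c_i$ that is reached by every $a_j$ except $a_i$. Take $c_1=x_1$ and $c_n=y_{n-1}$. For $1<i<n$, we claim that one of $y_{i-1},x_i$ works. The vertex $a_i$ reaches neither, so otherwise there are $h<i<j$ with $a_j\not\le y_{i-1}$ and $a_h\not\le x_i$. As $a_h\le y_{i-1}$, we have $y_{i-1}\ne x_i$, and hence
$$x_h\prec y_{i-1}\prec x_i\prec y_{j-1}.$$
Of these terminals, $a_j$ reaches exactly the first and third, and $a_h$ reaches exactly the second and fourth. This contradicts Proposition 10. So the $c_i$ exist, and $n\le s$ by (I3). ∎

### 7.2. Paths of left edges

**Lemma 22.** *Let $(x,y)$ be a left witness of an edge of $H_L$ from $(a,b)$ to $(a',b')$. There are ports $\alpha,\gamma$ of $a'$ and a port $\beta$ of $a$ such that*

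1. *$\alpha\prec y\prec\gamma$, and all ports of $a$ lie strictly between $\alpha$ and $\gamma$;*
2. *$J(\alpha^+)$ contains $x$ and some port of $a$;*
3. *$\beta$ reaches $y$ and follows $J(\alpha^+)$.*

*Proof.* Let $z$ be as in the definition of a left witness. Choose ports $\alpha,\gamma$ of $a'$ that reach $x,z$, respectively, and a port $\beta$ of $a$ that reaches $y$. Since $a'\not\le y$, Proposition 12(2) and (H3) give $\alpha\prec y$, and Proposition 12(1) gives $y\prec\gamma$.

Let $Y$ be the union of directed paths from $a'$ to $\alpha$ and $\gamma$. Every vertex of $Y\cup T[\alpha,\gamma]$ reaches $x$ or $z$, so it is not in $U[a]$. For any port $\eta$ of $a$, the set $Y$ also avoids $T[y,\eta]\subseteq B\cup\{\eta\}$. By Lemma 4 with $X=U[a]$, the port $\eta$ must lie between $\alpha$ and $\gamma$. This proves item 1.

By Lemma 21, $a$ has a port $\zeta\prec b\preceq x$, so $\alpha\prec\zeta\prec x$. Since $\alpha^+\le x$, statement (1) forces $x\in J(\alpha^+)$. Then $\zeta\in J(\alpha^+)$ too, which proves item 2.

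Finally, $\beta\notin J(\alpha^+)$, since otherwise $a'\le\alpha^+\le\beta^+\le y$. As $\alpha\prec\beta$, item 3 follows. ∎

Consider a directed path $(a_1,b_1),\dots,(a_n,b_n)$ in $H_L$. For its $i$th edge, fix a left witness $(x_i,y_i)$. Lemma 22 gives ports $\alpha_{i+1},\gamma_{i+1}$ of $a_{i+1}$ and a port $\beta_i$ of $a_i$. Put $u_i=\alpha_i^+$. The following hold whenever the indices are defined.

- **(P1)** For $i<j$, all ports of $a_i$ lie strictly between $\alpha_j$ and $\gamma_j$.
- **(P2)** $u_{i+1}$ is a proper ancestor of $u_i$, and $y_{i-1}\in J(u_{i+1})$.
- **(P3)** $\beta_i$ reaches $y_i$ and follows $J(u_{i+1})$.

Here (P1) follows from Lemma 22(1) by induction, and (P3) is Lemma 22(3). For (P2), note that $\alpha_{i+1}\prec\alpha_i\prec y_{i-1}\preceq x_i$. The first and last of these items are in $J(u_{i+1})$, so all of them are. Also $u_i\ne u_{i+1}$, because $a_i\le u_i$, $u_{i+1}\le x_i$, and $a_i\not\le x_i$.

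By (P2), $a_{j+1}\le y_i$ for $i<j$, whereas $a_{j+1}\not\le y_j$ by (H2). So (I3) yields:

- **(P4)** If $Q\subseteq\{1,\dots,n-1\}$ and $a_{i+1}\le y_j$ for all $i<j$ in $Q$, then $|Q|\le s$.

**Lemma 23.** *If $\eta$ is a port of $a_1$, then at most $s^2+2s$ indices $j$ satisfy $y_j\prec\eta$.*

*Proof.* These indices form an initial segment of $1,\dots,n-1$. Call such an index *near* if $\beta_j\preceq\eta$, and *far* otherwise.

Let $i<j$ be near. We show that $a_{i+1}\le y_j$. For $j=i+1$ this is (H2). For $j>i+1$, properties (P1)–(P3) give
$$\alpha_j\prec\alpha_{i+1}\prec\beta_j\preceq\eta\prec\gamma_{i+1}.$$
By Proposition 11, $a_{i+1}$ reaches $\alpha_j$ or $\beta_j$. The first option is excluded by (P1), so $a_{i+1}\le y_j$. By (P4), at most $s$ indices are near.

Now let $j$ be far. We first check that $\eta\notin\operatorname{shad}(y_j)$. The set $U[a_{j+1}]$ lies outside this shadow, by Proposition 6(1), since it contains $x_j$ and $a_{j+1}\not\le y_j$. By Lemma 22(2), $a_1$ has a port $\zeta\in J(u_2)\subseteq J(u_{j+1})$, so $\zeta^+\in U[a_{j+1}]$. Directed paths from $a_1$ to $\zeta$ and $\eta$ avoid $B$. Together with the segment $\zeta\zeta^+$, they connect $\eta$ to $\zeta^+$ without meeting $G_{y_j}$. Hence $\eta\notin\operatorname{shad}(y_j)$.

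Since $y_j\prec\eta\prec\beta_j$, Proposition 12(2) gives an ancestor $w_j$ of $\eta^+$ with $a_j\le w_j\le y_j$. If $j$ and $j+1$ are both far, then $w_j<w_{j+1}$, since otherwise $a_{j+1}\le w_{j+1}\le w_j\le y_j$. So for $i<j$ in a run of consecutive far indices,
$$a_{i+1}\le w_{i+1}\le w_j\le y_j.$$
By (P4), each run has at most $s$ indices. The near indices leave at most $s+1$ runs, so the total is at most $s+(s+1)s$. ∎

### 7.3. Levels

*Proof of Proposition 20.* Reflecting the plane reverses $\lhd$ and all edges of $H$, and exchanges left and right witnesses. It therefore suffices to color $H_L$.

Let $A$ be the set of first coordinates of pairs in $I^\circ$. For $a\in A$, let $\ell(a)$ be the deepest common ancestor of the heads of its ports. Say that $a$ *spans* $v\in B$ if $a$ has a port in $J(v)$ and $a\not\le v$. In that case $a$ also spans all ancestors of $v$.

Let $B_0=\{r\}$. Obtain $B_{k+1}$ from $B_k$ by adding all children of its vertices, and all vertices spanned by some $a\in A$ with $\ell(a)\in B_k$. These sets exhaust $B$, and each is closed under taking ancestors. The *level* $\lambda(v)$ of $v\in B$ is the least $k$ with $v\in B_k$. For $a\in A$, put $\lambda(a)=\lambda(\ell(a))$.

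**Claim 1.** *For an edge of $H_L$ from $(a,b)$ to $(a',b')$, we have $\lambda(a')\le\lambda(a)\le\lambda(a')+1$.*

Use the notation of Lemma 22. The interval $J(\ell(a'))$ contains $\alpha$ and $\gamma$, and hence all ports of $a$. So $\ell(a')$ is an ancestor of $\ell(a)$, which gives the first inequality.

The vertex $a$ has a port in $J(\alpha^+)$ and a port outside it. So $\ell(a)$ is an ancestor of $\alpha^+$, that is, $\alpha\in J(\ell(a))$. Moreover, $a'\not\le\ell(a)$, because $\ell(a)\le\beta^+\le y$. Thus $a'$ spans $\ell(a)$, which gives the second inequality.

**Claim 2.** *A directed path $(a_1,b_1),\dots,(a_n,b_n)$ in $H_L$ on which $\lambda(a_i)$ is constant has $n\le s^2+2s+4$.*

Let $k$ be the constant value, let $h=s^2+2s+4$, and suppose that $n\ge h+1$. Use the notation of Section 7.2. By (P1) and Lemma 23, all ports of $a_1$ lie between $\alpha_{h-1}$ and $y_{h-3}$. By (P2), they lie in $J(u_{h-1})$. So $v=\ell(a_1)$ is a proper descendant of $u_h$.

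In turn, $u_h$ is a descendant of $\ell(a_h)$. Both $v$ and $\ell(a_h)$ have level $k$, so the parent of $v$ has level $k$ too. By the definition of levels, $v$ is spanned by some $d\in A$ with $\lambda(d)<k$.

This $d$ has a port $\zeta\in J(v)$. It also has a port $\eta\notin J(\ell(a_{h+1}))$, since otherwise $\lambda(d)\ge k$. Thus $\eta$ is not a port of $a_{h+1}$ and does not lie between $\alpha_{h+1}$ and $\gamma_{h+1}$. Since $d\not\le v$, the vertex $d$ reaches neither $\alpha_h$ nor $\alpha_{h+1}$.

The interval $J(v)$ contains the ports of $a_1$ but not $\alpha_h$, so it follows $\alpha_h$. It lies inside $J(u_{h+1})$, so it precedes $\beta_h$. With (P1), this gives
$$\alpha_{h+1}\prec\alpha_h\prec\zeta\prec\beta_h\prec\gamma_{h+1}.$$

Apply Proposition 11 to the ports $\zeta,\eta$ of $d$ and the ports $\alpha_{h+1},\gamma_{h+1}$ of $a_{h+1}$. The resulting vertex $q\in U[d]\cap U[a_{h+1}]$ can reach neither $\eta$ nor $\alpha_{h+1}$. So it reaches $\zeta$ and $\gamma_{h+1}$.

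Apply Proposition 11 again, to these two ports of $q$ and the ports $\alpha_h,\beta_h$ of $a_h$. It shows that $q$ reaches $\alpha_h$ or $\beta_h$. The first option gives $d\le\alpha_h$, and the second gives $a_{h+1}\le y_h$. Both are false, which proves Claim 2.

Now color $(a,b)\in I^\circ$ with two values: the parity of $\lambda(a)$, and the number of vertices in a longest directed path of $H_L$ that starts at $(a,b)$ and has constant level. By Claim 1, the ends of an edge either differ in the first value or have the same level. In the latter case they differ in the second value. By Claim 2, at most $2(s^2+2s+4)$ colors are used. ∎

## 8. Proof of the main result

**Theorem 24.** *Let $P$ be a poset with a planar cover graph, let $I\subseteq\operatorname{Inc}(P)$, and let $s\ge1$. If no standard example of order greater than $s$ is based on $I$, then*
$$\dim(I)\le16s\,(s^2+2s+4)^2+12.$$

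*Proof.* Lemma 5 and Corollary 16 give a good instance $(G,r,I')$ with $\dim(I)\le4\dim(I')+4$. Theorem 17 gives $\dim(I')\le4s(s^2+2s+4)^2+2$. ∎

Theorem 1 is the case $I=\operatorname{Inc}(P)$, by Proposition 2. Taking $I=\operatorname{Inc}(Q)$ for a subposet $Q$ of $P$ gives the following.

**Corollary 25.** *If $Q$ is a subposet of a poset with a planar cover graph and $s=\operatorname{se}(Q)$, then $\dim(Q)\le16s\,(s^2+2s+4)^2+12$.*
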